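# Large values of short sums of modular inverses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garaev and Shparlinski constructed primes $p$ for which an incomplete Kloosterman sum of length $N$ has size $\gg N^{1-\gamma}$, with $\log N\asymp(\log p\log\log p)^{\gamma/(1+\gamma)}$. We show that this size is attained for every large prime, whenever $\log N\le(e/\gamma-\varepsilon)(\log p)^\gamma$. We also replace $\gamma/(1+\gamma)$ by $\gamma$ in their discrepancy theorem. For $\gamma<1/2$ we determine, with the sharp constant in the exponent, how often these large values occur.

## 1. Introduction

Let $p$ be prime, let $N<p$ be a positive integer, and let $\bar x\in[1,p-1]$ be the inverse of $x$ modulo $p$. Write $\mathbf e(t)=\exp(2\pi it)$ and
$$S_p(a;N)=\sum_{x\le N}\mathbf e(a\bar x/p),\qquad D_p(N)=\sup_{0\le\alpha\le1}\Big|\frac{\#\{x\le N:\bar x/p\le\alpha\}}N-\alpha\Big|.$$

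### Previous results

Bourgain and Garaev [1] proved that $D_p(N)\to0$ when $\log N\ge(\log p)^{2/3}(\log\log p)^c$ with $c>3$. In the opposite direction, the best results I know of are due to Garaev and Shparlinski [3]. They proved the following for fixed $A>1$ and $0<\gamma<1$, and all large $N$.

* There is a prime $p$ with $N\asymp(\log p)^A$ such that $D_p(N)\gg1$ and $\max_{p\nmid a}|S_p(a;N)|\gg N$.
* There is a prime $p$ with
$$\log N\asymp(\log p\log\log p)^{\gamma/(1+\gamma)}$$
such that $D_p(N)\gg N^{-\gamma}$ and $\sum_{a=1}^h|S_p(a;N)|\gg hN^{1-\gamma}$ for $\beta N^\gamma<h<N$, where $\beta=\beta(\gamma)$.

Konyagin and Korolev [5] studied moments and the value distribution of these sums. Granville and Soundararajan [4] studied the analogous problem for Dirichlet characters, and the exponent $\gamma$ below matches the one in their Corollary 2.

### New results

**Theorem 1.** Fix $0<\gamma<1$ and $\varepsilon>0$.

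(a) For **every** sufficiently large prime $p$ and **every** $N\le\exp\big((e/\gamma-\varepsilon)(\log p)^\gamma\big)$,
$$\max_{p\nmid a}|S_p(a;N)|\ge N^{1-\gamma}.$$

(b) For every sufficiently large $N$ there is a prime $p$ with
$$6^{-\gamma}\frac e\gamma(\log p)^\gamma\le\log N\le\frac e\gamma(\log p)^\gamma$$
such that $D_p(N)\ge N^{-\gamma}$ and $\sum_{a=1}^h|S_p(a;N)|\ge hN^{1-\gamma}$ for all integers $h\in[N^\gamma,N]$.

Thus square-root cancellation fails by a power of $N$ for all large primes up to $\log N=(\log p)^{1/2-\varepsilon}$. In [3] this was shown for special primes up to $\log N=(\log p)^{1/3-\varepsilon}$.

To count large values, put
$$\Phi^{\rm sum}_p(N,V)=\frac{\#\{1\le a<p:|S_p(a;N)|\ge V\}}p,\qquad \Phi^{\rm disc}_P(N,V)=\frac{\#\{N<p\le P:ND_p(N)\ge V\}}{\pi(P)}.$$
A statement about $\Phi_X$ is asserted for both quantities, with $X=p$ and $X=P$ respectively.

**Theorem 2.** Fix $0<\gamma<1/2$. As $N\to\infty$, uniformly for $X>N$ with $\log N\le(\log X/\log\log X)^\gamma$,
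$$\Phi_X(N,N^{1-\gamma})=\exp\Big(-(1+o(1))\Big(\frac{\gamma\log N}e\Big)^{1/\gamma}\Big).$$

The next theorem locates the level at which large values become polynomially rare. Here $\rho$ is Dickman's function.

**Theorem 3.** Let $X\to\infty$ and let $\varepsilon>0$ be fixed and sufficiently small.

(i) If $N=(\log X)^{A+o(1)}$ with fixed $A>1$, then for some $\delta=\delta(A,\varepsilon)>0$,
$$\Phi_X\big(N,(\rho(A)-\varepsilon)N\big)=X^{-o(1)},\qquad \Phi_X\big(N,(\rho(A)+\varepsilon)N\big)\le X^{-\delta+o(1)}.$$

(ii) If $\log N=(\log X)^{\gamma+o(1)}$ with fixed $0<\gamma\le1/2$, then
$$\Phi_X(N,N^{1-\gamma-\varepsilon})=X^{-o(1)},\qquad \Phi_X(N,N^{1-\gamma+\varepsilon})\le X^{-\varepsilon/4+o(1)}.$$

In particular, $\max_{p\nmid a}|S_p(a;N)|\ge(\rho(A)-o(1))N$ for every prime $p$ when $N\asymp(\log p)^A$.

For $\gamma\ge1/2$ the problem changes character. Parseval's identity already gives $\max_{p\nmid a}|S_p(a;N)|\gg\sqrt N$ for $N\le p/2$. For the discrepancy we can then take $N$ as large as a power of $p$.

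**Theorem 4.** Fix $\varepsilon>0$. For all large $N$ and all $P\ge N^{4+\varepsilon}$ there is a prime $p\in(P,2P]$ with $|S_p(1;N)|\gg\sqrt N$, and hence $D_p(N)\gg N^{-1/2}$.

Theorem 3(ii) shows that for $\gamma\le1/2$ the exponent in Theorem 1 is best possible outside a set of density $X^{-\delta}$. The formula of Theorem 2, extrapolated beyond its range, reaches $1/p$ exactly at the endpoint of Theorem 1(a). This suggests that the constant $e/\gamma$ is optimal for the maximum when $\gamma<1/2$, but we do not prove that.

## 2. Notation and quoted results

The letter $q$ denotes a prime, $P^+(x)$ is the largest prime factor of $x$, and $\Psi(N,z)$ counts the $z$-smooth integers up to $N$. In a fraction $\bar b/r$ the inverse is taken modulo $r$. Implied constants may depend on the fixed parameters. Given $\gamma$, put
$$y=\Big(\frac{\gamma\log N}e\Big)^{1/\gamma},\qquad\ell=\log y,\qquad u=\frac{\log N}\ell=\frac{ey^\gamma}{\gamma\ell}.$$
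Note that $\log N=o(y)$, and that $u$ eventually exceeds every fixed power of $\ell$.

By the prime number theorem, uniformly for $\alpha$ in a compact subset of $(0,1)$,
$$\sum_{q\le z}q^{-\alpha}\log q\sim\frac{z^{1-\alpha}}{1-\alpha},\qquad\sum_{q\le z}q^{-\alpha}\sim\frac{z^{1-\alpha}}{(1-\alpha)\log z}.\tag{1}$$
These remain true with $q^{-\alpha}$ replaced by $1/(q^\alpha+1)$ or by $\log(1+q^{-\alpha})$.

We use the Erdős–Turán and Brun–Titchmarsh inequalities, the Siegel–Walfisz theorem, and the following results.

* **Dickman.** If $N\to\infty$ and $\log N/\log z\to A$, then $\Psi(N,z)\sim\rho(A)N$.
* **Xylouris [7].** Every reduced class modulo $m$ contains a prime $\ll m^{5.2}$.
* **Maynard [6, Theorem 3].** If $m\ge m_0(\varepsilon)$, $(b,m)=1$ and $P\ge m^8$, then $\pi(P;m,b)\gg m^{-\varepsilon}P/(\varphi(m)\log P)$.
* **Vaughan [2, Chapter 28].** With $\sum^*$ running over primitive characters,
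$$\sum_{r\le R}\ \sideset{}{^*}\sum_{\psi\bmod r}\max_{t\le P}\Big|\sum_{n\le t}\Lambda(n)\psi(n)\Big|\ll(P+P^{5/6}R+P^{1/2}R^2)\log^4(PR).\tag{2}$$

## 3. Constructing large values

As in [3], we use an integer $m$ with many divisors up to $N$. Taking $m$ squarefree improves the exponent. Placing $m$ in the frequency $a$ removes the condition on $p$.

**Lemma 5.** Fix $0<\gamma<1$ and $c>1$. Put $m=\prod_{q\le cy}q=e^{(c+o(1))y}$ and $N_1=N\exp(-2u^{2/3})$. Then $m$ has at least $N^{1-\gamma}c^{(\gamma+o(1))u}$ divisors in $[N_1,N]$.

*Proof.* Let $\alpha=1-\gamma+\beta/\ell$ with $\beta$ bounded. Choose a random divisor $d$ of $m$ by including each prime independently with probability $1/(q^\alpha+1)$. By (1),
$$\mathbb E\log d\sim c^\gamma e^{-\beta-1}\log N.$$
By continuity, some $\beta=\gamma\log c-1+o(1)$ gives $\mathbb E\log d=\log N-u^{2/3}$. The variance of $\log d$ is then at most $\log(cy)\log N=o(u^{4/3})$. So $d\in[N_1,N]$ with probability at least $1/2$.

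A divisor $d$ has probability $d^{-\alpha}\prod_{q\le cy}(1+q^{-\alpha})^{-1}$, which is $d^{-\alpha}e^{-u+o(u)}$ by (1). The number of divisors in $[N_1,N]$ is therefore at least
$$\tfrac12N_1^\alpha e^{u+o(u)}=N^{1-\gamma}e^{(\beta+1+o(1))u}.\qquad\blacksquare$$

We shall use the Fejér kernel $\sum_{|h|<H}(1-|h|/H)\mathbf e(h\theta)$. It is nonnegative, and its coefficients sum to $H$.

**Lemma 6.** Let $N<p$ and $0<\delta<1/2$. If $m$ has at least $t\ge1$ divisors up to $N$, then
$$\Phi_p^{\rm sum}\big(N,(1-2\delta)t\big)\ge\frac{\delta^2}{2\pi mN}-\frac1p.$$

*Proof.* Let $H=\lceil\delta p/(2\pi m)\rceil$. If $x\mid m$, then $m\bar x\equiv m/x\pmod p$, so $\cos(2\pi hm\bar x/p)\ge1-\delta$ for $|h|<H$. Using nonnegativity of the kernel for all other $x$, we get
$$\sum_{|h|<H}(1-|h|/H)S_p(mh;N)\ge(1-\delta)tH.$$
If $R$ values of $h$ satisfy $|S_p(mh;N)|\ge(1-2\delta)t$, the left side is at most $(1-2\delta)tH+RN$. Hence $R\ge\delta H/N$. The integers $mh$ lie in $(-p/2,p/2)$, so they are distinct modulo $p$. Discarding $h=0$ gives the claim. ∎

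For the discrepancy we use an observation from [3]. Suppose that $p>N$, that $p\equiv-1\pmod m$, and that $m$ has at least $t$ divisors $x\in[N_1,N]$, where $N_1\ge2$. These divisors satisfy $\bar x=(p+1)/x$, so
$$\bar x/p\le2/N_1,\qquad\text{and therefore}\qquad ND_p(N)\ge t-2N/N_1.\tag{3}$$

Suppose now that $N\to\infty$, that $N+1<m=X^{o(1)}$, and that $N/N_1=o(t)$. Lemma 6, (3) and Maynard's theorem give, for each fixed $0<\delta<1/2$,
$$\Phi_X\big(N,(1-2\delta)t\big)\ge(mN)^{-1-o(1)}.\tag{4}$$

**Proof of Theorem 1(a).** We may assume $\varepsilon<e/\gamma$. The hypothesis gives $y\le(1-\varepsilon\gamma/e)^{1/\gamma}\log p$. Take $m$ from Lemma 5 with $c>1$ close enough to $1$. For $N\ge N_0(\gamma,\varepsilon)$ we then have $mN\le p^{1-\varepsilon'}$ with a fixed $\varepsilon'>0$, and $m$ has at least $2N^{1-\gamma}$ divisors up to $N$. Apply Lemma 6 with $\delta=1/4$.

For $2\le N<N_0$, apply Lemma 6 with $m=N!$, $t=N$ and $1-2\delta=2^{-\gamma}$. The case $N=1$ is trivial. ∎

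**Proof of Theorem 1(b).** Take $m$ and $N_1$ from Lemma 5 with $c=1.1$, and let $t$ be the number of divisors of $m$ in $[N_1,N]$. By Xylouris's theorem there is a prime $p\equiv-1\pmod m$ with $y\le\log p\le6y$. This is the stated range. Since $N/N_1=e^{o(u)}$, (3) gives $D_p(N)\ge N^{-\gamma}$.

Given $h\in[N^\gamma,N]$, let $H=\min(h,\lfloor N_1/12\rfloor)$, so that $H\ge he^{-o(u)}$. By (3), each of the $t$ divisors satisfies $\cos(2\pi a\bar x/p)\ge1/2$ for $|a|<H$. The Fejér kernel gives
$$N+2\sum_{a=1}^h|S_p(a;N)|\ge\tfrac12Ht\ge3hN^{1-\gamma}.$$
Since $N\le hN^{1-\gamma}$, the result follows. ∎

## 4. A random model

Let $N\ge2$ and $Q=\operatorname{lcm}(1,\dots,N)$, and let $\xi$ be uniform modulo $Q$. Its components at different primes are independent. For an integer $k\ge1$ and a set of integers $\mathcal A\subseteq[1,N]$, write
$$\|f\|=(\mathbb E|f|^{2k})^{1/2k},\qquad T_{\mathcal A}=\sum_{x\in\mathcal A}\mathbf e(\xi/x),\qquad T=\sum_{x\le N}\mathbf e(\xi/x).$$

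Expanding the $2k$-th power shows that, for sums over divisors $d$ of $Q$ with $|c_d|\le C_d$,
$$\Big\|\sum c_d\,\mathbf e(\xi/d)\Big\|\le\Big\|\sum C_d\,\mathbf e(\xi/d)\Big\|.\tag{5}$$
If $r\mid Q$ is coprime to every $d$ with $c_d\ne0$, then for these $d$,
$$\mathbf e\big(\xi/(rd)\big)=\mathbf e(\xi\bar r/d)\,\mathbf e(\xi\bar d/r).\tag{6}$$
Modulo the largest divisor of $Q$ coprime to $r$, the variable $\xi\bar r$ is uniform and independent of $\xi\bmod r$. Hence (5) remains true with $\mathbf e(\xi/d)$ on the left replaced by $\mathbf e(\xi\bar r/d)$. Conditioning on $\xi\bmod r$, it also remains true with $\mathbf e(\xi/(rd))$. References to (5) include these variants.

### Passing to the model

Let $S_p(a;\mathcal A)=\sum_{x\in\mathcal A}\mathbf e(a\bar x/p)$ and $\Delta_p(\mathcal A)=\sup_{0\le\alpha\le1}\big|\#\{x\in\mathcal A:\bar x/p\le\alpha\}-\alpha|\mathcal A|\big|$.

**Lemma 7.** There is an absolute constant $C_1\ge2$ with the following property. Let $X\ge N^{4k}$ and $V\ge C_1\log N$. Both the proportion of $a\bmod p$ with $|S_p(a;\mathcal A)|\ge V$ (for $X=p$) and the proportion of primes $N<p\le P$ with $\Delta_p(\mathcal A)\ge V$ (for $X=P$) are
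$$\ll N^4\Big(\frac{C_1(\log N)\|T_{\mathcal A}\|}V\Big)^{2k},$$
with an absolute implied constant.

*Proof.* We may assume $\mathcal A\ne\emptyset$, so that $\|T_{\mathcal A}\|\ge1$.

For the first assertion we use Karatsuba's passage from congruences to equations. The mean of $|S_p(a;\mathcal A)|^{2k}$ over $a\bmod p$ counts the solutions in $\mathcal A$ of
$$\bar x_1+\dots+\bar x_k\equiv\bar x_{k+1}+\dots+\bar x_{2k}\pmod p.$$
Clearing denominators gives a multiple of $p$ of absolute value at most $2kN^{2k-1}<p$. So the corresponding equation holds in $\mathbb Q$, and the solution is counted by $\mathbb E|T_{\mathcal A}|^{2k}$. Now apply Markov's inequality.

For the second assertion put
$$U_h(n)=\sum_{x\in\mathcal A,\ (x,n)=1}\mathbf e(-h\bar n/x).$$
The Erdős–Turán inequality and the identity $\bar x/p\equiv-\bar p/x+1/(px)\pmod1$ give
$$\Delta_p(\mathcal A)\ll1+\sum_{h\le N}\frac{|S_p(h;\mathcal A)|}h\ll(\log N)\Big(1+\max_{h\le N}|U_h(p)|\Big).$$
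By Markov's inequality and a union bound, it suffices to prove for each $h\le N$ that
$$\sum_{N<p\le P}|U_h(p)|^{2k}\ll N^3\pi(P)\|T_{\mathcal A}\|^{2k}.\tag{7}$$

Condition on $Q'$, the largest divisor of $Q$ coprime to $\xi$. Then $\bar\xi$ is a uniform unit modulo $Q'$. Since $Q'/\varphi(Q')\le\prod_{j=2}^Nj/(j-1)=N$, the variable $-h\bar\xi$ takes each value modulo $Q'$ with probability at most $hN/Q'$. By (5),
$$\mathbb E|U_h(\xi)|^{2k}\le N^2\|T_{\mathcal A}\|^{2k}.$$

If $P\ge Q^2$, the Brun–Titchmarsh inequality shows that each reduced class modulo $Q$ contains $\ll N\pi(P)/Q$ primes up to $P$. This gives (7).

If $P<Q^2$, then $\log P\ll N$, so $P\ll N\pi(P)$. Extend the sum in (7) to all integers $n\le P$. Expanding $|U_h(n)|^{2k}$ produces at most $N^{2k}$ terms, each bounded by $1$ and periodic with a period that divides $Q$ and is at most $N^{2k}$. The extended sum is therefore $P\,\mathbb E|U_h(\xi)|^{2k}+O(N^{4k})$, and (7) follows again. ∎

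### Large prime factors

We need an elementary martingale inequality. If $\mathbb E(g\mid f)=0$, $\|f\|\le a$ and $\|g\|\le ta$, then
$$\|f+g\|\le a\exp(2kt^2).\tag{8}$$
To see this, expand $(f+g)^k(\bar f+\bar g)^k$. The terms of degree one in $g,\bar g$ have mean zero. By Hölder's inequality the others contribute at most $a^{2k}((1+t)^{2k}-2kt)$. Now use $e^s-s\le e^{s^2}$ with $s=2kt$.

**Lemma 8.** Let $1\le Y\le N$.

(a) If $\mathcal A=\{x\le N:P^+(x)>Y\}$, then $\|T_{\mathcal A}\|\ll N\sqrt{k/Y}$.

(b) Let $1/2<\sigma<1$, and let $F=\sum x^{-\sigma}\mathbf e(\xi/x)$, summed over squarefree $Y$-smooth $x\le N$. Uniformly for $\sigma$ bounded away from $1/2$,
$$\|T\|\ll N^\sigma\exp\Big(2k\sum_{q>Y}q^{-2\sigma}\Big)\|F\|.$$

*Proof.* By (6), if $P^+(d)<q$, then $\mathbf e(\xi/(qd))$ has mean zero conditionally on the components of $\xi$ at primes below $q$.

(a) There are $O(N/Y)$ integers $x\in\mathcal A$ with $P^+(x)^2\mid x$. Group the others by $q=P^+(x)$. The group for $q$ has at most $N/q$ terms. Add the groups in increasing order using (8), starting from $f=0$ and $a=N\sqrt{k/Y}$. The bound grows by a factor at most $\exp(2Y\sum_{q>Y}q^{-2})\ll1$.

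(b) Let $T_z(v)$ be the sum of $\mathbf e(\xi/x)$ over squarefree $z$-smooth $x\le v$, and let $\kappa_z=\sup_{0<v\le N}v^{-\sigma}\|T_z(v)\|$. By (5) we have $\kappa_Y\le\|F\|$ and
$$\|T_q(v)-T_{q-1}(v)\|\le\|T_{q-1}(v/q)\|\le q^{-\sigma}v^\sigma\kappa_{q-1}.$$
So (8) gives $\kappa_q\le\kappa_{q-1}\exp(2kq^{-2\sigma})$.

Finally, write each $x\le N$ as $sd$, with $s$ squarefull, $d$ squarefree and $(s,d)=1$. By (5), $\|T\|\le\kappa_N\sum_s(N/s)^\sigma\ll\kappa_NN^\sigma$. ∎

## 5. A sharp moment bound

**Proposition 9.** Fix $0<\gamma<1/2$, and put $\sigma=1-\gamma-1/\ell$ and $k=\lfloor y^\sigma\ell/2\rfloor$. As $N\to\infty$,
$$\mathbb E|T|^{2k}\le N^{2k(1-\gamma)}e^{-y+o(y)}.$$

The function $\mathbf e(\xi/x)$ is not multiplicative in $x$, so $F$ has no Euler product. We shall nevertheless bound its $2k$-th moment by the product
$$\Pi=\prod_{q\le Y}\big(1+q^{\eta-1}\exp(2kq^{-\sigma})\big),$$
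where
$$Y=y\ell^{C},\qquad C=\frac3{1-2\gamma},\qquad\eta=\ell^{-1/4}.$$
Informally, a prime $q$ can enlarge $F$ by a factor $1+q^{-\sigma}$, but only with probability about $1/q$.

*Proof.* For large $N$, $\sigma$ exceeds $1/2$ by a fixed amount. The definitions give
$$y^{1-\sigma}=\gamma u\ell,\qquad N^\sigma=N^{1-\gamma}e^{-u},\qquad2ku\sim y/\gamma.\tag{9}$$
In particular, a factor $e^{o(u)}$ in a norm becomes a factor $e^{o(y)}$ in the $2k$-th moment.

**Step 1: reduction to $F$.** We have
$$2k\sum_{q>Y}q^{-2\sigma}\ll y^\sigma\ell\,Y^{1-2\sigma}=\gamma u\ell^{2-C(2\sigma-1)}\ll u/\ell.$$
So Lemma 8(b) and (9) give
$$\mathbb E|T|^{2k}\le N^{2k(1-\gamma)}e^{-y/\gamma+o(y)}\|F\|^{2k}.$$

To bound $\Pi$, use $\exp(2kq^{-\sigma})\le y^{(y/q)^\sigma}$. The factor of $\Pi$ at $q$ is at most

* $2q^{\eta-1}y^{(y/q)^\sigma}$ if $q\le y$;
* $2q^\eta$ if $y<q\le2y$;
* $1+y^{\eta-1+1/\sqrt2}\le1+y^{-1/4}$ if $2y<q\le Y$.

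Since $\prod_{q\le2y}2q^\eta=e^{o(y)}$ and $Yy^{-1/4}=o(y)$, (1) gives
$$\log\Pi\le\sum_{q\le y}(y^\sigma\ell q^{-\sigma}-\log q)+o(y)=y/\gamma-y+o(y).$$
It therefore suffices to prove
$$\|F\|\le e^{o(u)}\Pi^{1/2k}.\tag{10}$$

**Step 2: negligible factors.** Let $\mathcal S$ be the set of squarefree $Y$-smooth integers. All of them divide $Q$. Put
$$Z(t)=\sum_{d\in\mathcal S,\ d\le t}d^{-\sigma},\qquad Z=Z(N^2),$$
$$L=\exp(u\ell^{2/3}),\qquad K=\exp(u\ell^{1/3}),\qquad n_0=1+\frac{\log N}{\log(L/Y)}\sim\ell^{1/3}.$$
With $\lambda=(C+2)(\log\ell)/\ell$ we have $\sum_{q\le Y}q^{-\sigma-\lambda}\ll Y^{1-\sigma-\lambda}\ll u/\ell$. Rankin's bound $Z(t)\le t^\lambda\prod_{q\le Y}(1+q^{-\sigma-\lambda})$ thus gives $\log Z(t)\le\lambda\log t+O(u/\ell)$. Consequently
$$Z=\exp(O(u\log\ell)),\qquad Z(L^2)=e^{o(u)},\qquad\big(3YZ(K)\big)^{n_0}=e^{o(u)}.\tag{11}$$

**Step 3: blocks.** Let $x\in\mathcal S$ with $L^2<x\le N$. List its prime factors in increasing order, and repeatedly remove the longest initial run whose product is at most $L$. This writes $x=x_1\cdots x_n$, where all $x_i\le L$ and $x_i>L/Y$ for $i<n$. Thus $3\le n\le n_0$. Put $z_0=1$ and $z_i=P^+(x_i)$. At most $Y^{n_0}$ sequences $(z_1,\dots,z_n)$ arise.

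Fix such a sequence. Let $\mathcal R_i$ consist of the squarefree $r\le L$ whose prime factors all lie in $(z_{i-1},z_i]$. For $i=1,2$ require also that $r>L/Y$. Put
$$\mathcal D_i=\mathcal R_1\cdots\mathcal R_i,\qquad F_i=\sum_{d\in\mathcal D_i}d^{-\sigma}\mathbf e(\xi/d).$$
Elements of $\mathcal D_i$ factor uniquely into blocks, lie in $\mathcal S$, and are at most $L^{n_0}\le N^2$. By (5) and the triangle inequality,
$$\|F\|\le Z(L^2)+Y^{n_0}\max_{(z_1,\dots,z_n)}\|F_n\|.\tag{12}$$
In Steps 4–6 we fix $i$ with $3\le i\le n$.

**Step 4: a bilinear estimate.** For $s\le L$ with no prime factor up to $z_{i-1}$, let
$$\Gamma(b/s)=\sum_{d\in\mathcal D_{i-1}}d^{-\sigma}\mathbf e(b\bar d/s).$$
This depends only on the fraction $b/s$, and $|\Gamma|\le Z$. We claim that
$$|\Gamma(b/s)|\le Z^3Ys^{1/2-\sigma}\qquad\text{if }(b,s)=1.\tag{13}$$

For $j=1,2$ let $w_j(c)$ be the sum of $x^{-\sigma}$ over $x\in\mathcal R_j$ with $\bar x\equiv c\pmod s$. Each $x\in\mathcal R_j$ is $Y$-smooth and exceeds $s/Y$, so it has a divisor $t\in(s/Y,s]$. The class $c$ and the cofactor $x/t$ determine $t$ modulo $s$, and hence determine $t$. Summing over cofactors gives $w_j(c)\le Z(Y/s)^\sigma$. Therefore $\sum_cw_j(c)^2\le Z^2Ys^{-\sigma}$.

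For $(b',s)=1$, Cauchy–Schwarz and Parseval give Vinogradov's bilinear bound
$$\Big|\sum_{c_1,c_2\bmod s}w_1(c_1)w_2(c_2)\mathbf e(b'c_1c_2/s)\Big|\le\sqrt s\cdot Z^2Ys^{-\sigma}.$$
Summing over the remaining blocks, whose total weight is at most $Z$, proves (13).

**Step 5: few residues give a large sum.** For $r\in\mathcal R_i$ and $b\bmod r$, define
$$G_r(b)=\sum_{d\in\mathcal D_{i-1}}d^{-\sigma}\mathbf e(\xi\bar r/d)\,\mathbf e(b\bar d/r),\qquad B_r=\{b\bmod r:|G_r(b)|\ge1/Z\}.$$
These depend only on the components of $\xi$ at primes up to $z_{i-1}$. We claim that, for every $\xi$,
$$|B_r|\le K^\eta.\tag{14}$$

We use the Halász–Montgomery argument. Choose $\omega_b$ of modulus one with $\omega_bG_r(b)=|G_r(b)|$. By Cauchy–Schwarz,
$$\frac{|B_r|^2}{Z^2}\le Z\sum_{d\in\mathcal D_{i-1}}d^{-\sigma}\Big|\sum_{b\in B_r}\omega_b\mathbf e(b\bar d/r)\Big|^2\le Z\sum_{b,b'\in B_r}\Big|\Gamma\Big(\frac{b-b'}r\Big)\Big|.$$
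Let $R=(2Z^6Y)^{1/(\sigma-1/2)}$. For each $b$, at most $R^2$ values of $b'$ give a fraction with reduced denominator at most $R$. Use $|\Gamma|\le Z$ for these and (13) for the others. This gives
$$|B_r|\le Z^4R^2+|B_r|Z^6YR^{1/2-\sigma}=Z^4R^2+\tfrac12|B_r|.$$
By (11), $|B_r|\le\exp(O(u\log\ell))$. Since $K^\eta=\exp(u\ell^{1/12})$, (14) follows.

**Step 6: hitting many of these residues is unlikely.** Let $\mathbb E'$ denote expectation conditional on the components of $\xi$ at primes up to $z_{i-1}$. Under this conditioning the sets $B_r$ are fixed. Let $\Pi_i$ be the part of $\Pi$ with $z_{i-1}<q\le z_i$, and put
$$W=\sum_{r\in\mathcal R_i}r^{-\sigma}\,\mathbf 1[\xi\bmod r\in B_r].$$
We claim that
$$\mathbb E'W^{2k}\le Z(K)^{2k}\Pi_i.\tag{15}$$

Expand $W^{2k}$ as a sum over tuples $(r_1,\dots,r_{2k})$. We attach a squarefree integer $M$ to each tuple by a greedy rule, in the spirit of the fingerprints of the container method. Start with $M=1$. While some $j$ has $t=r_j/(r_j,M)>K$, take the least such $j$ and replace $M$ by $Mt$.

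Consider one step. The events belonging to previously chosen indices are determined by $\xi\bmod M$. Also $(t,M)=1$, because $r_j$ is squarefree. By (14), the event $\xi\bmod r_j\in B_{r_j}$ confines $\xi\bmod t$ to at most $t^\eta$ classes. Given $\xi\bmod M$, it therefore has probability at most $t^{\eta-1}$. Multiplying over the steps, all $2k$ events hold with probability at most $M^{\eta-1}$, where $M$ is the final value.

When the procedure stops, each $r_j$ is a divisor of $M$ times an element of $\mathcal S$ not exceeding $K$. Summing over squarefree $M$ composed of primes in $(z_{i-1},z_i]$, we obtain
$$\mathbb E'W^{2k}\le\sum_MM^{\eta-1}\Big(Z(K)\prod_{q\mid M}(1+q^{-\sigma})\Big)^{2k}\le Z(K)^{2k}\Pi_i.$$
This is (15).

**Step 7: iteration.** Let $G^*=\max_{r,b}|G_r(b)|$, a maximum over at most $L^2$ pairs. By (5), $\|G_r(b)\|\le\|F_{i-1}\|$ for each pair. Since $(\log L)/k\ll y^{\gamma-\sigma}\to0$,
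$$\|G^*\|\le L^{1/k}\|F_{i-1}\|\le2\|F_{i-1}\|.$$
By (6), $F_i=\sum_{r\in\mathcal R_i}r^{-\sigma}G_r(\xi\bmod r)$, so $|F_i|\le G^*W+1$. The variable $G^*$ is constant under the conditioning in Step 6. Hence (15) gives
$$\|F_i\|\le2Z(K)\Pi_i^{1/2k}\|F_{i-1}\|+1.$$
Starting from $\|F_2\|\le Z(L^2)$, induction yields
$$\|F_n\|\le Z(L^2)\big(3Z(K)\big)^{n_0}\Pi^{1/2k}.$$
Together with (11) and (12), this proves (10). ∎

## 6. Proofs of Theorems 2 and 3

**Proof of Theorem 2.** The hypothesis gives $y\le(\gamma/e)\log X/\log\log X$.

For the lower bound, fix $c>1$ and take $m$ from Lemma 5. Then $m=X^{o(1)}$, and (4) with $\delta=1/4$ gives $\Phi_X(N,N^{1-\gamma})\ge e^{-(c+o(1))y}$. Let $c$ decrease to $1$.

For the upper bound, take $k$ from Proposition 9. Then $4k\log N\le2y\ell/\gamma\le\log X$. So Lemma 7 applies, and
$$\Phi_X(N,N^{1-\gamma})\ll N^4(C_1\log N)^{2k}e^{-y+o(y)}=e^{-y+o(y)},$$
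because $\log N=o(y)$ and $k\log\log N\ll y^\sigma\ell^2=o(y)$. ∎

**Proof of Theorem 3.** For the upper bounds we take $k=\lfloor\log X/(4\log N)\rfloor$.

(i) Let $z=\log X/\log\log X$, and let $m$ be the least common multiple of the $z$-smooth integers up to $N$. Then $N+1<m\le N^{\pi(z)}=X^{o(1)}$, and $m$ has $(\rho(A)+o(1))N$ divisors in $[\sqrt N,N]$. The first assertion follows from (4) with $\delta$ small.

For the second, let $Y=(\log X)^{1+4\nu}$. Fix $\nu>0$ so small that $Y\le N$ and $\Psi(N,Y)\le(\rho(A)+\varepsilon/2)N$ for large $X$. With $\mathcal A=\{x\le N:P^+(x)>Y\}$,
$$|S_p(a;N)|\le\Psi(N,Y)+|S_p(a;\mathcal A)|,\qquad ND_p(N)\le\Psi(N,Y)+\Delta_p(\mathcal A).$$
Lemma 8(a) gives $\|T_{\mathcal A}\|\ll N(\log X)^{-2\nu}$. By Lemma 7 with $V=\varepsilon N/2$, the required proportion is
$$\ll N^4(\log X)^{-2k\nu}=X^{-\nu/(2A)+o(1)}.$$

(ii) Assume $\varepsilon<\gamma$. Apply Lemma 5 with $c=2$ and with $\gamma+\varepsilon$ in place of $\gamma$. Then $\log m=(\log X)^{\gamma/(\gamma+\varepsilon)+o(1)}=o(\log X)$, and (4) gives the first assertion.

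For the second, apply Lemma 8(b) with $\sigma=1-\gamma+\varepsilon/2$ and $Y=k^{1/\sigma}$. Since $\|F\|\le\prod_{q\le Y}(1+q^{-\sigma})$ and $kY^{1-2\sigma}=Y^{1-\sigma}$, we get
$$\|T\|\le N^\sigma\exp(O(Y^{1-\sigma})).$$
As $k=(\log X)^{1-\gamma+o(1)}$, we have $Y\le\log X$, and so $Y^{1-\sigma}=o(\log N)$. By Lemma 7, the required proportion is
$$\ll N^4\big(N^{-\varepsilon/2+o(1)}\big)^{2k}=X^{-\varepsilon/4+o(1)}.\qquad\blacksquare$$

## 7. Proof of Theorem 4

For $p\in(P,2P]$, reciprocity gives $S_p(1;N)=U(p)+O(1)$, where $U(p)=\sum_{x\le N}\mathbf e(-\bar p/x)$. In terms of Gauss sums,
$$\mathbf e(-\bar p/x)=\frac1{\varphi(x)}\sum_{\chi\bmod x}\tau(\chi)\chi(-p).$$
Collecting terms gives $U(p)=\sum_\chi c_\chi\chi(p)$, summed over primitive characters of conductor at most $N$.

A character of conductor $f$ has $|\tau(\chi)|\le\sqrt f$, with equality if it is primitive. Hence
$$|c_\chi|\le\sqrt f\sum_{j\le N/f}\frac1{\varphi(fj)}\ll\frac{\log^2N}{\sqrt f},$$
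and $|c_\chi|=\sqrt f/\varphi(f)\ge N^{-1/2}$ when $f>N/2$. There are $\gg N^2$ primitive characters with conductor in $(N/2,N]$. So the diagonal terms $\chi=\chi'$ contribute $\gg NP$ to
$$\sum_{P<p\le2P}|U(p)|^2\log p=\sum_{\chi,\chi'}c_\chi\overline{c_{\chi'}}\sum_{P<p\le2P}\chi(p)\overline{\chi'(p)}\log p.$$

Now fix a primitive character $\psi$ of conductor $r>1$, and consider the pairs for which $\chi\overline{\chi'}$ is induced by $\psi$. Write their conductors as $gf_1$ and $gf_2$ with $(f_1,f_2)=1$. At a prime where the two conductors have different exponents, $r$ has the larger exponent. It follows that $r=f_1f_2j$ with $j\mid g$, and in particular $r\le N^2$.

Given $f_1,f_2,j$, there are at most $N/(j\sqrt{f_1f_2})$ choices of $g$. Each gives at most $g$ pairs, since two such pairs differ by a common character of conductor dividing $g$. The sum of $|c_\chi c_{\chi'}|$ over the pairs belonging to $\psi$ is therefore
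$$\ll\sum_{f_1f_2j=r}\frac N{j\sqrt{f_1f_2}}\cdot\frac{\log^4N}{\sqrt{f_1f_2}}\ll_\nu Nr^{\nu-1}\log^4N$$
for any fixed $\nu>0$. Thus the off-diagonal terms contribute
$$\ll N\log^4N\sum_{1<r\le N^2}r^{\nu-1}\sideset{}{^*}\sum_{\psi\bmod r}\Big|\sum_{P<p\le2P}\psi(p)\log p\Big|.$$

By the Siegel–Walfisz theorem, the terms with $r\le(\log P)^{20}$ contribute $o(NP)$. For the others we use (2), which absorbs the $O(\sqrt P)$ per character coming from prime powers. A dyadic range $r\asymp R$ contributes
$$\ll N(\log P)^8\big(PR^{\nu-1}+P^{5/6}R^\nu+P^{1/2}R^{1+\nu}\big).$$
Here $(\log P)^{20}\ll R\ll P^{2/(4+\varepsilon)}$. If $\nu$ is small enough in terms of $\varepsilon$, the sum over these ranges is $o(NP)$.

Therefore $\sum_{P<p\le2P}|U(p)|^2\log p\gg NP$, and some $p\in(P,2P]$ has $|S_p(1;N)|\gg\sqrt N$. Finally, integration by parts gives $|S_p(1;N)|\le2\pi ND_p(N)$. ∎

## References

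1. J. Bourgain and M. Z. Garaev, *Sumsets of reciprocals in prime fields and multilinear Kloosterman sums*, Izv. Math. 78 (2014), 656–707.
2. H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.
3. M. Z. Garaev and I. E. Shparlinski, *On the distribution of modular inverses from short intervals*, arXiv:2304.07953 (2023).
4. A. Granville and K. Soundararajan, *Large character sums*, J. Amer. Math. Soc. 14 (2001), 365–397.
5. S. V. Konyagin and M. A. Korolev, *On a symmetric Diophantine equation with reciprocals*, Proc. Steklov Inst. Math. 294 (2016), 67–77.
6. J. Maynard, *On the Brun–Titchmarsh theorem*, Acta Arith. 157 (2013), 249–296; arXiv:1201.1777.
7. T. Xylouris, *On the least prime in an arithmetic progression and estimates for the zeros of Dirichlet L-functions*, Acta Arith. 150 (2011), 65–91.
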